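# Discrete Lorenz attractors near non-simple heteroclinic cycles: a proof without normal forms or cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ovsyannikov proved that discrete Lorenz attractors are born in generic three-parameter unfoldings of a three-dimensional heteroclinic cycle with two saddles, a quadratic tangency and a non-simple connection. We give a short proof that treats the three types of non-simple connection at once. A sign argument produces a periodic orbit with prescribed multipliers. A 2×2 matrix identity then shows that the return map near this orbit rescales to the three-dimensional Hénon map. The proof works for $C^2$ diffeomorphisms depending only continuously on the parameters.

## 1. Introduction

### Previous results

Discrete Lorenz attractors were found in the three-dimensional Hénon map by Gonchenko, Ovsyannikov, Simó and Turaev [7]; see [8] for the definition. Capiński, Turaev and Zgliczyński [9] completed the proof of their existence. These attractors are robust, so they occur whenever a return map is close to a suitable Hénon map. This was used for homoclinic tangencies and heteroclinic cycles with saddle-foci [4, 5]. It was also used in [3] for the non-simple homoclinic tangencies introduced by Tatjer [6].

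The theorem for heteroclinic cycles with real multipliers is due to Ovsyannikov [1]. His proof puts both saddles in a refined normal form and uses sharp asymptotics for their iterates. It carries a system of six equations, with error terms, through a chain of coordinate changes. It ends with a separate rescaling for each of three types of non-simple connection. The later paper [2] includes the theorem in a longer list of bifurcations treated by the same method. I know of no other proof.

### What is new

We reverse the usual order: we choose the parameters first and rescale afterwards.

1. **Choosing the parameters (Proposition 4).** Let $M$ be the derivative of the return map. The tangency lets $\operatorname{tr}M$ change sign. The non-simple connection lets $\operatorname{tr}M^{-1}$ change sign. The condition on the Jacobians lets $\ln\det M$ change sign. The Poincaré–Miranda theorem then gives a fixed point with a prescribed characteristic polynomial.
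2. **Rescaling (Proposition 5).** Once this polynomial is fixed, one explicit affine change of the cross coordinates gives the Hénon map. This step uses nothing about the multipliers of the saddles or the type of the connection.

No normal form, sharp asymptotics or case distinction is needed. The regularity also improves. In [1] the family is smooth, $r\ge3$, and the convergence is in $C^{r-1}$. Here the family is continuous, $r\ge2$, and the convergence is in $C^r$. We do not derive the asymptotic formulas of [1] for the rescaled parameters, since the theorem does not need them.

Several ingredients are classical. Cross coordinates and the boundary value problem in Lemma 3 are Shilnikov's [12], and the cone argument there is standard. The functional $S$ below comes from [5]. The basis in Proposition 5 is the cyclic basis familiar from linear control theory. The link between the absence of invariant manifolds and the freedom to adjust multipliers is a theme of [14]. Rescaling about a fixed point found in advance is used, in dimension two, in [15].

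## 2. Setting and statements

Let $f_\mu$, with $\mu\in\mathbb R^3$ small, be orientation-preserving $C^r$ diffeomorphisms of a 3-manifold, $2\le r<\infty$. Assume that they depend continuously on $\mu$ in the $C^r$ topology. We often omit $\mu$ from the notation. The hypotheses on $f_0$ are those of [1].

**(A)** There are fixed points $O_1,O_2$ with multipliers $0<\lambda_2<\lambda_1<1<\gamma_1$ and $0<\nu_2<\nu_1<1<\gamma_2$.

**(B)** Their Jacobians satisfy $J_1=\lambda_1\lambda_2\gamma_1<1<J_2=\nu_1\nu_2\gamma_2$.

**(C)** $W^u(O_1)$ meets $W^s(O_2)$ transversely along an orbit $\Gamma_{12}$. The manifold $W^u(O_2)$ has a quadratic tangency with $W^s(O_1)$ along an orbit $\Gamma_{21}$.

**(D)** One of these two orbits is non-simple, as defined below, and the other is simple.

Put $S(\mu)=-\ln J_1(\mu)/\ln J_2(\mu)>0$.

### Charts and invariant directions

We use the following standard facts about saddles [11, 12].

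There are $C^r$ charts $(x,y)\in\mathbb R^2\times\mathbb R$ at $O_1$ and $(u,v)\in\mathbb R^2\times\mathbb R$ at $O_2$, depending continuously on $\mu$, with these properties. The local stable manifolds are $\{y=0\}$ and $\{v=0\}$. The local unstable manifolds are $\{x=0\}$ and $\{u=0\}$. The derivatives of $f_0$ at the saddles are $\operatorname{diag}(\lambda_1,\lambda_2,\gamma_1)$ and $\operatorname{diag}(\nu_1,\nu_2,\gamma_2)$. We work in small closed cubes $Q_1,Q_2$ centred at the saddles.

For $p\in W^s_{loc}(O_m)$, let $e_m(p)$ be the unit column vector tangent to the strong stable leaf through $p$. For $q\in W^u_{loc}(O_m)$, let $E^{ue}(q)$ be the tangent plane to the extended unstable manifold, and let $\ell_m(q)$ be the unit row vector with kernel $E^{ue}(q)$. We take both vectors with positive second component. They are continuous in the point and in $\mu$.

If $\sigma$ lies strictly between the two stable multipliers of $O_m$, then, as $n\to+\infty$,
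$$
|Df^n(p)\xi|=O(\sigma^n)\ \Rightarrow\ \xi\in\mathbb R\,e_m(p),
\qquad
\zeta\in E^{ue}(q)\ \Rightarrow\ |Df^{-n}(q)\zeta|=o(\sigma^{-n}). \tag{1}
$$

### The connections

Let $T_{12}$ be a fixed iterate of $f_\mu$ which, for $\mu=0$, takes a point $(0,y^-)\in\Gamma_{12}\cap\operatorname{int}Q_1$ to a point $(u^+,0)\in\operatorname{int}Q_2$. By transversality these points have continuations $(0,y^-(\mu))$ and $(u^+(\mu),0)$.

Likewise, let $T_{21}$ take $(0,v^-)\in\Gamma_{21}\cap\operatorname{int}Q_2$ to $(x^+,0)\in\operatorname{int}Q_1$ when $\mu=0$. Write
$$T_{21}(0,v)=(\phi(v,\mu),\psi(v,\mu))\in\mathbb R^2\times\mathbb R .$$
At $(v^-,0)$ we have $\psi=\psi_v=0$ and $\psi_{vv}\ne0$. Also $\phi_v\neq0$ there, because $T_{21}$ is a diffeomorphism. Let $v^-(\mu)$ be the critical point of $\psi(\cdot,\mu)$ near $v^-$.

A connection is *non-simple* if its transition map sends $E^{ue}$ to a plane tangent to the strong stable leaf. Define
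$$
\begin{aligned}
\alpha_{12}(\mu)&=\ell_1(0,y^-(\mu))\,DT_{12}(0,y^-(\mu))^{-1}\,e_2(u^+(\mu),0),\\
\alpha_{21}(x,v,\mu)&=\ell_2(0,v)\,DT_{21}(0,v)^{-1}\,e_1(x,0),
\end{aligned}
$$
and put $\alpha=\alpha_{12}\alpha_{21}$. Then $\Gamma_{12}$ is non-simple exactly when $\alpha_{12}(0)=0$, and $\Gamma_{21}$ is non-simple exactly when $\alpha_{21}(x^+,v^-,0)=0$.

### The unfolding

The three quantities to be unfolded are
$$
s_1=\psi(v^-(\mu),\mu),\qquad
s_2=\alpha\big(\phi(v^-(\mu),\mu),\,v^-(\mu),\,\mu\big),\qquad
s_3=S(\mu)-S(0).
$$
They vanish at $\mu=0$, and in a generic unfolding they can be taken as the parameters. We need only a sign condition.

**(U)** For small $\mu$, $s_1$ has the sign of $\mu_1$ and $s_3$ has the sign of $\mu_3$. On the plane $\mu_1=0$, $s_2$ has the sign of $\mu_2$.

The manifolds, leaves and planes involved are invariant. Hence, up to reversing the signs of the parameters, (U) does not depend on the charts or on the points chosen on the two orbits.

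*The families of [1] satisfy (U).* There $\mu_1=s_1$ and $\mu_3=s_3$. In the charts of [1] we have $e_m^{\top}=\ell_m=(0,1,0)$, so $\alpha_{12}$ and $\alpha_{21}$ are the middle entries of the inverse Jacobian matrices. In the notation of [1], Cramer's rule gives
$$
s_2=-\frac{d^{(1)}}{J_{12}J_{21}}\; b_1^{(2)}\,c_1^{(2)}\,A_{11}^{(1)},\qquad d^{(1)}J_{12}J_{21}\ne0 .
$$
In Cases I, II and III of [1], the parameter $\mu_2$ is $b_1^{(2)}$, $c_1^{(2)}$ and $A_{11}^{(1)}$ respectively, and the other two factors are nonzero. So (U) holds in each case, after replacing $\mu_2$ by $-\mu_2$ if necessary.

### Results

Let $T_{ij}=T_{21}\circ f^j\circ T_{12}\circ f^i$ be the return map that makes $i$ steps in $Q_1$ and $j$ steps in $Q_2$. Throughout, $(i,j)$ runs through an arbitrary sequence with
$$i,j\to\infty,\qquad j/i\to S(0). \tag{2}$$
One example is $j=\lfloor iS(0)\rfloor$.

**Theorem 1** (the main theorem of [1]). *Assume (A)–(D) and (U). For all large $(i,j)$ in the sequence there are open balls $\delta_{ij}$ in the parameter space, with $\delta_{ij}\to0$, such that $f_\mu$ has a discrete Lorenz attractor for every $\mu\in\delta_{ij}$. Every neighbourhood of $\mu=0$ contains infinitely many disjoint such balls.*

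As in [1], the attractor of $f_\mu$ is the orbit of a discrete Lorenz attractor of $T_{ij}$.

For $a=(a_0,a_1,a_2)$, consider the Hénon map with a fixed point at the origin,
$$H_a(w_0,w_1,w_2)=(w_1,\ w_2,\ a_0w_0+a_1w_1+a_2w_2-w_2^2).$$
Its linear part $L=DH_a(0)$ has determinant $a_0$ and characteristic polynomial $\tau^3-a_2\tau^2-a_1\tau-a_0$.

**Theorem 2.** *Assume (A)–(D) and (U), and fix any $a$ with $a_0>0$. There are parameters $\mu_{ij}\to0$ and $C^r$ charts in which the maps $T_{ij}$, taken at $\mu=\mu_{ij}$, converge to $H_a$ in $C^r$ on every compact subset of $\mathbb R^3$.*

Besides the facts about saddles stated above, we quote two results. The first concerns only the Hénon map. It is computer-assisted, and it is the same input that [1] uses in its last step.

**Theorem H** ([9, Theorem 4, §§1.1 and 1.4], building on [7, 8, 10]). *For some $a$ near $(1,1,-1)$, the map $H_a$ has a pseudohyperbolic discrete Lorenz attractor in a bounded absorbing domain $\mathcal D$. So does every smooth map sufficiently $C^1$-close to $H_a$ on a neighbourhood of $\overline{\mathcal D}$.*

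**Poincaré–Miranda theorem** [13]. *Let $\Phi$ be a continuous map from a closed box in $\mathbb R^d$ to $\mathbb R^d$. Suppose that each component $\Phi_k$ is positive on one of the two faces orthogonal to the $k$-th axis and negative on the other. Then $\Phi$ has a zero.*

## 3. The return map

We state the lemma for $O_1$. It holds in the same way for $O_2$. We write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the Euclidean operator norm.

**Lemma 3.** *Let $Q_1=[-\rho,\rho]^3$ and $\mu$ be small. For each $k\geq1$ and $(x,y)\in Q_1$ there is a unique orbit segment $p_n=(x_n,y_n)$, $0\le n\le k$, in $Q_1$ with $x_0=x$ and $y_k=y$. It is a $C^r$ function of $(x,y)$, and this function depends continuously on $\mu$ in $C^r$. As $k\to\infty$, uniformly in $(x,y,\mu)$:*

*(a) the functions $X_k(x,y):=x_k$ and $Y_k(x,y):=y_0$ tend to $0$ in $C^r$;*

*(b) $\ln\det Df^k(p_0)=k\ln J_1(\mu)+O(1)$;*

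*(c) the matrix $W=Df^k(p_0)^{-1}$ satisfies $\|W\|\to\infty$ and $W/\|W\|\to e_1(x,0)\,\ell_1(0,y)$.*

*Proof.* Write $f=(\Lambda x+g_1,\ \gamma_1y+g_2)$ with $\Lambda=\operatorname{diag}(\lambda_1,\lambda_2)$. Here $g_1(0,y)=0$ and $g_2(x,0)=0$, and both functions have a small Lipschitz constant $\eta$ on $Q_1$. The required segments are the solutions of
$$
x_0=x,\qquad x_{n+1}=\Lambda x_n+g_1(p_n),\qquad y_n=\gamma_1^{-1}\big(y_{n+1}-g_2(p_n)\big),\qquad y_k=y,
$$
where $0\le n<k$. The right-hand sides define a map $\Psi$ of $Q_1^{k+1}$ into itself. It contracts the maximum norm by the factor $\theta=\max\{\lambda_1+\eta,(1+\eta)/\gamma_1\}<1$. This gives existence, uniqueness and the stated regularity. Since $|g_1|\le\eta|x|$ and $|g_2|\le\eta|y|$, we also have
$$|x_n|\le\rho\,\theta^n,\qquad |y_n|\le\rho\,\theta^{k-n}. \tag{3}$$

(a) Each component of $\Psi$ involves at most two of the points $p_n$. So, in the maximum norm, the derivatives of $\Psi$ up to order $r$ are bounded and equicontinuous, uniformly in $k$ and $\mu$. In the same norm, $(I-D\Psi)^{-1}$ is bounded by $(1-\theta)^{-1}$. Implicit differentiation shows that the derivatives of $X_k,Y_k$ up to order $r$ are also uniformly bounded and equicontinuous. These functions tend to $0$ uniformly by (3), and therefore in $C^r$ by the Arzelà–Ascoli theorem.

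(b) The function $\ln\det Df$ is Lipschitz, and $\sum_n|p_n|\le2\rho/(1-\theta)$ by (3).

(c) Fix $\sigma\in(\lambda_2,\lambda_1)$. Let $K=\{\xi:|\xi_1|,|\xi_3|\le\xi_2\}$, regarded as a cone of columns or of rows. On $Q_1$ the matrix $(Df)^{-1}$ is close to $\operatorname{diag}(\lambda_1^{-1},\lambda_2^{-1},\gamma_1^{-1})$, whose middle entry is the largest. So, acting on columns or on rows, it preserves $K$ and stretches vectors of $K$ by at least $\sigma^{-1}$. Since
$$W=Df(p_0)^{-1}\cdots Df(p_{k-1})^{-1},$$
it follows that $\|W\|\to\infty$.

By compactness, it suffices to identify the limit $W_*$ of $W/\|W\|$ along a sequence $k\to\infty$ on which both this matrix and $(x,y,\mu)$ converge. Along such a sequence $p_0\to p=(x,0)$ and $p_k\to q=(0,y)$.

Deleting the first $n$ or the last $n$ factors of $W$ leaves a matrix that preserves $K$. In the limit, for all $n\ge0$ and $\xi\in K$,
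$$Df^n(p)\,W_*\xi\in K,\qquad \xi^{\top}W_*\,Df^n(f^{-n}q)\in K .$$
Restoring the $n$ deleted factors stretches these vectors by at least $\sigma^{-n}$, so both are $O(\sigma^n)$. By (1), $W_*\xi$ is a multiple of $e_1(p)$. Also by (1), for every $\zeta\in E^{ue}(q)$,
$$\xi^{\top}W_*\zeta=\big(\xi^{\top}W_*Df^n(f^{-n}q)\big)\big(Df^{-n}(q)\zeta\big)\to0,$$
so $\xi^{\top}W_*\zeta=0$. As $K$ spans $\mathbb R^3$, the matrix $W_*$ is a multiple of $e_1(p)\ell_1(q)$. It has norm $1$ and a nonnegative middle entry, so it equals $e_1(p)\ell_1(q)$. ∎

### Cross coordinates

Let $z=(x,v)$ range over a small fixed neighbourhood of $z^*=(x^+,v^-)$. We look for an orbit that starts with stable coordinate $x$, makes $i$ steps in $Q_1$, follows $T_{12}$, makes $j$ steps in $Q_2$, and ends with unstable coordinate $v$.

Let $y$ be its unstable coordinate after the first $i$ steps, and put $(u,v_0)=T_{12}(X_i(x,y),y)$. The only condition to satisfy is
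$$v_0-V_j(u,v)=0,$$
where $V_j$ is the analogue of $Y_k$ at $O_2$. By Lemma 3(a), the left side converges in $C^r$ to the last component of $T_{12}(0,y)$. By transversality, this component has a simple zero at $y^-(\mu)$. So for large $i,j$ there is a unique solution $y(z,\mu)$ near $y^-$, and it tends to $y^-(\mu)$ in $C^r$ as a function of $z$.

Let $\mathcal E(z)$ be the initial point of this orbit, and put $\mathcal G(z)=T_{ij}(\mathcal E(z))$. By Lemma 3(a),
$$
\mathcal E(x,v)=(x,\chi(x,v)),\qquad \chi\to0,\qquad \mathcal G=(\mathcal G^x,\mathcal G^y)\to(\phi(v,\mu),\psi(v,\mu)). \tag{4}
$$
The convergence is in $C^r$ with respect to $z$, uniformly in $\mu$.

The final coordinate $v$ is a smooth function of the initial point. Hence $\mathcal E$ has a smooth left inverse and is a diffeomorphism onto its image. In particular $\varepsilon:=\chi_v$ never vanishes. Moreover $\varepsilon\to0$, and
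$$
\varepsilon\,(D\mathcal E)^{-1}=\begin{pmatrix}\varepsilon I&0\\-\chi_x&1\end{pmatrix}\to\operatorname{diag}(0,0,1). \tag{5}
$$
In the coordinates $z$, the return map is $\mathcal E^{-1}\circ\mathcal G$.

## 4. A fixed point with prescribed multipliers

**Proposition 4.** *Let $a_0>0$. For all large $(i,j)$ there are points $(z_{ij},\mu_{ij})\to(z^*,0)$ such that, at $\mu=\mu_{ij}$, the point $z_{ij}$ is fixed by $\mathcal E^{-1}\circ\mathcal G$, and the derivative there has the same characteristic polynomial as $L$.*

*Proof.* Let $M(z,\mu)=DT_{ij}(\mathcal E(z))=D\mathcal G\,(D\mathcal E)^{-1}$. Its characteristic polynomial is
$$\tau^3-(\operatorname{tr}M)\,\tau^2+(\det M)(\operatorname{tr}M^{-1})\,\tau-\det M .$$
We compute three limits, each uniform in $(z,\mu)$.

*The trace.* By (4) and (5), $\varepsilon\operatorname{tr}M\to\psi_v(v,\mu)$.

*The trace of the inverse.* By the chain rule,
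$$M^{-1}=W_1\,(DT_{12})^{-1}\,W_2\,(DT_{21})^{-1},$$
where $W_1,W_2$ are the matrices of Lemma 3(c) at the two saddles. Put $N=\|W_1\|\,\|W_2\|$. Then $N\to\infty$, and
$$
N^{-1}\operatorname{tr}M^{-1}\to\operatorname{tr}\big(e_1\ell_1(DT_{12})^{-1}e_2\ell_2(DT_{21})^{-1}\big)=\alpha(x,v,\mu).
$$

*The determinant.* We have $\det M>0$ because $f$ preserves orientation. By Lemma 3(b), $\ln\det M=i\ln J_1+j\ln J_2+O(1)$. So (2) gives
$$-\frac{\ln\det M}{i\ln J_2}\to S(\mu)-S(0)=s_3(\mu).$$

Put $x'=x-\phi(v,\mu)$ and $v'=v-v^-(\mu)$. Then $(x',v',\mu)$ are continuous coordinates centred at $(z^*,0)$. We need a common zero of the six continuous scalar functions in the first column below.

| Function | Uniform limit | Paired variable |
|---|---|---|
| $x-\mathcal G^x$ (two components) | $x'$ | $x'$ |
| $\varepsilon\,(\operatorname{tr}M-\operatorname{tr}L)$ | $\psi_v$ | $v'$ |
| $\mathcal G^y-\chi$ | $\psi$ | $\mu_1$ |
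| $(\operatorname{tr}M^{-1}-\operatorname{tr}L^{-1})/N$ | $\alpha$ | $\mu_2$ |
| $(\ln a_0-\ln\det M)/(i\ln J_2)$ | $s_3$ | $\mu_3$ |

Given a small $\beta>0$, consider the box
$$|\mu_2|,|\mu_3|\le\beta,\qquad|\mu_1|\le\beta',\qquad|x'|,|v'|\le\beta'',$$
where $0<\beta''\le\beta'\le\beta$ are chosen as follows.

By (U), $\alpha$ has the sign of $\mu_2$ when $\mu_2=\pm\beta$ and $x'$, $v'$, $\mu_1$ vanish. By compactness, we can choose $\beta'$ so that this remains true for $|x'|,|v'|,|\mu_1|\le\beta'$. Again by (U), $\psi$ has the sign of $\mu_1$ when $\mu_1=\pm\beta'$ and $v'=0$. Choose $\beta''$ so that this remains true for $|v'|\le\beta''$.

The function $\psi_v$ has opposite signs on the faces $v'=\pm\beta''$, because it vanishes at $v'=0$ and $\psi_{vv}\ne0$. Finally, $s_3$ has the sign of $\mu_3$.

Thus each limit has strictly opposite signs on the two faces of its paired variable. For large $(i,j)$ the functions in the first column have the same property, so the Poincaré–Miranda theorem gives a common zero in the box. Letting $\beta\to0$ slowly enough along the sequence, we get $(z_{ij},\mu_{ij})\to(z^*,0)$. ∎

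## 5. Rescaling at the fixed point

From now on $\mu=\mu_{ij}$. The symbols $\varepsilon$, $\chi_x$, $D\mathcal E$ and $D\mathcal G$ denote values at $z_{ij}$. Write $\phi'=\phi_v(v^-,0)\neq0$ and $\psi''=\psi_{vv}(v^-,0)\ne0$.

**Proposition 5.** *In suitable affine coordinates centred at $z_{ij}$, the maps $\mathcal E^{-1}\circ\mathcal G$ converge to $H_a$ in $C^r$ on every compact set.*

*Proof.* **Step 1: the linear part.** Write the derivative at the fixed point as
$$R=(D\mathcal E)^{-1}D\mathcal G=\begin{pmatrix}A&b\\c&t\end{pmatrix},$$
where $A$ is a $2\times2$ matrix, $b$ is a column and $c$ is a row. By (4) and (5),
$$A\to0,\qquad b\to\phi',\qquad\varepsilon c=\partial_x\mathcal G^y-\chi_xA\to0. \tag{6}$$

Expanding the determinant gives
$$\det(\tau I-R)=(\tau-t)(\tau^2-\tau\operatorname{tr}A+\det A)-(\tau-\operatorname{tr}A)\,cb-cAb .$$
By Proposition 4 this is the characteristic polynomial of $L$. Comparing coefficients,
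$$a_2=t+\operatorname{tr}A,\qquad a_1=cb-t\operatorname{tr}A-\det A,\qquad a_0=cAb-cb\operatorname{tr}A+t\det A .$$
Since $A\to0$, these equations give in turn $t\to a_2$, $cb\to a_1$ and $cAb\to a_0$.

Let $P$ be the $2\times2$ matrix with columns $Ab$ and $b$. Its columns tend to $0$ and $\phi'$, and $cP\to(a_0,a_1)$. Therefore
$$
(\det P)\,c=(cP)\operatorname{adj}P\ \to\ (a_0,a_1)\begin{pmatrix}\phi_2'&-\phi_1'\\0&0\end{pmatrix}=a_0\,(\phi_2',-\phi_1')\ne0 .
$$
So $P$ is invertible for large $(i,j)$, and (6) gives $|\varepsilon/\det P|=|\varepsilon c|\,/\,|(\det P)c|\to0$. As $\operatorname{adj}P$ is bounded, we obtain the key estimate
$$\varepsilon P^{-1}\to0. \tag{7}$$

Put $C=\operatorname{diag}(P,1)$; these matrices are bounded. The Cayley–Hamilton identity $A^2=(\operatorname{tr}A)A-(\det A)I$ gives
$$
C^{-1}RC=\begin{pmatrix}\operatorname{tr}A&1&0\\-\det A&0&1\\cAb&cb&t\end{pmatrix}\to L. \tag{8}
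$$

**Step 2: the nonlinear part.** Put $\kappa=-2/\psi''$ and $h=\kappa\varepsilon$, so that $h\to0$. Define the new coordinates $w$ by
$$z=z_{ij}+h\,Cw .$$
By (5) and (7),
$$
\Pi:=h\,C^{-1}(D\mathcal E)^{-1}=\kappa\begin{pmatrix}\varepsilon P^{-1}&0\\-\chi_x&1\end{pmatrix}\to\operatorname{diag}(0,0,\kappa). \tag{9}
$$
For $\mathcal F=\mathcal E$ and $\mathcal F=\mathcal G$, set
$$\widehat{\mathcal F}(w)=h^{-2}\,\Pi\,\big[\mathcal F(z_{ij}+hCw)-\mathcal F(z_{ij})\big].$$
On any given ball, these maps are defined for large $(i,j)$. Since $\mathcal E(z_{ij})=\mathcal G(z_{ij})$ and $\Pi$ is invertible, the return map in the coordinates $w$ is $\widehat{\mathcal E}^{-1}\circ\widehat{\mathcal G}$.

Both maps vanish at $0$. Their derivatives there are $I$ and $C^{-1}RC$, and the latter tends to $L$ by (8). For $2\le k\le r$,
$$D^k\widehat{\mathcal F}(w)=h^{k-2}\,\Pi\,D^k\mathcal F(z_{ij}+hCw)\,[C\,\cdot,\dots,C\,\cdot].$$
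By (4) and (9), the following limits hold uniformly on compact sets:

- all derivatives of order $3\le k\le r$ tend to $0$;
- $D^2\widehat{\mathcal E}\to0$;
- $D^2\widehat{\mathcal G}\to(0,0,\kappa\psi''\,dw_2^2)=(0,0,-2\,dw_2^2)=D^2H_a$.

Hence $\widehat{\mathcal E}\to\mathrm{id}$ and $\widehat{\mathcal G}\to H_a$ in $C^r$ on compact sets. It follows that $\widehat{\mathcal E}^{-1}$ is eventually defined on any given ball and tends to the identity there in $C^r$. So $\widehat{\mathcal E}^{-1}\circ\widehat{\mathcal G}\to H_a$. ∎

## 6. Proofs of the theorems

*Proof of Theorem 2.* Take $\mu_{ij}$ from Proposition 4 and the charts $w\mapsto\mathcal E(z_{ij}+hCw)$ from Proposition 5. ∎

*Proof of Theorem 1.* Apply Theorem 2 with the vector $a$ of Theorem H, for which $a_0>0$. For large $(i,j)$, the map $T_{ij}$ at $\mu=\mu_{ij}$, written in its chart, lies in the open $C^1$ neighbourhood of $H_a$ given by Theorem H.

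Fix such a pair $(i,j)$ and its chart. The map $T_{ij}$ is a fixed iterate of $f_\mu$, so it stays in that neighbourhood for all $\mu$ in some open ball about $\mu_{ij}$ of radius less than $1/i$. For all these $\mu$ it has a discrete Lorenz attractor.

Inside this ball choose an open ball $\delta_{ij}$ whose closure does not contain $0$. Since $\mu_{ij}\to0$, we have $\delta_{ij}\to0$. Each $\delta_{ij}$ is therefore disjoint from all sufficiently late ones, so every neighbourhood of $0$ contains infinitely many pairwise disjoint balls $\delta_{ij}$. ∎
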